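\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\elaw}{\overset{d}{=}}
\newcommand{\bl}{{\bar\lambda}}

\begin{document}

\title[Limit laws of large P\'olya urns]{On the limit laws of large P\'olya urns and of $m$-ary search trees}
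\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuations of a large P\'olya urn are governed by a non-Gaussian random vector. The superdiffusive elephant random walk and the $m$-ary search tree with $m\geq 27$ are two standard examples. Gu\'erin, Laulin, Raschel and Simon found the tails of the limit for the one-dimensional elephant, by solving a differential equation in closed form. We consider all irreducible balanced urns, with any number of colours, random replacements, complex eigenvalues and Jordan blocks. We prove that the limit has a positive entire density, equal to $\exp(-I(w)+O(\log^2|w|))$ at infinity, where the convex function $I$ is obtained from the explosion time of a polynomial differential system. For $m$-ary search trees and B-trees we obtain an asymptotic equivalent of the density, uniform over all directions of the plane. It contains a non-constant periodic factor, which comes from a limit cycle of the differential system.
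\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Many processes with reinforcement are Gaussian when the reinforcement is weak, and have a non-Gaussian limit when it is strong. For the elephant random walk (ERW) the change occurs at the memory parameter $3/4$. For the size of a random $m$-ary search tree it occurs between $m=26$ and $m=27$, see \cite{CH,CP}. Both are instances of the transition between small and large P\'olya urns \cite{BB,Jan}. This paper determines the tails of the limit in the large case.

The model is as follows. There are $q$ colours, and a ball of colour $j$ has an activity $\alpha_j>0$. A composition is a non-zero vector $x\in\N^q$, and its total activity is $\nu(x)=\sum_j\alpha_jx_j$. At each step a ball is drawn with probability proportional to its activity. If its colour is $j$, it is removed and replaced by an independent copy of a random composition $\eta_j$. We assume that the urn is \emph{balanced}, in the sense that $\nu(\eta_j)=\alpha_j+1$ a.s., and \emph{irreducible}, in the sense that every colour can appear among the descendants of every ball. Each $\eta_j$ then takes finitely many values. An urn with uniform draws which gains $S$ balls per step corresponds to $\alpha_j=1/S$.

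Let $X_n$ be the composition after $n$ steps, and define the matrix $A$ on the canonical basis by $Ae_j=\alpha_j(\E[\eta_j]-e_j)$. Its leading eigenvalue is $1$. The urn is \emph{large} if another eigenvalue has real part greater than $1/2$. We fix a surjective linear map $Q:\R^q\to\R^d$ and a matrix $B$ such that
\[
QA=BQ,\qquad\text{all eigenvalues of $B$ have their real part in }(1/2,1).
\]
For instance, $Q$ may be the spectral projection on some or all of the large eigenvalues. Setting $t^B=e^{B\log t}$, it is classical \cite{Jan,Pou} that the limit
\[
W_x=\lim_{n\to\infty}n^{-B}QX_n
\]
exists a.s.\ when $X_0=x$. The ERW with memory $p$ is the case where $q=2$, $\alpha_j=1$, and $\eta_j$ equals $2e_j$ with probability $p$ and $e_1+e_2$ otherwise. There $Qx=x_1-x_2$ and $B=a:=2p-1$.

For two colours and deterministic replacements, Chauvin, Pouyanne and Sahnoun \cite{CPS} expressed the Fourier transform of a continuous-time version of $W_x$ through Abelian integrals. Fixed-point equations \cite{CMP,KN} have given densities and moment bounds for more general urns \cite{CMP,Mai}. Leckey \cite{Lec} obtained smooth, rapidly decreasing densities under the hypothesis that the support is not contained in a hyperplane. The work closest to ours is that of Gu\'erin, Laulin, Raschel and Simon \cite{GLRS}. For the ERW with a first step to the right, they proved that the limit density satisfies
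\begin{equation}\label{ERW}
f(\pm w)\sim c_\pm\,w^{\kappa_\pm}\exp\Big(-(1-a)\big(a^aw/\rho_a\big)^{\frac1{1-a}}\Big),\qquad w\to+\infty,
\end{equation}
with explicit constants and $\kappa_+\neq\kappa_-$. Their conjectures on the shape of this density have since been settled in \cite{Pem,TV}. The proof of \eqref{ERW} rests on an explicit solution of the moment recursion, and no such solution is available for a general urn.

Our first result is the following.

\begin{Theorem}\label{Entire}
The vector $W_x$ has a density $f_x$ which is positive on $\R^d$ and extends to an entire function on $\CC^d$.
\end{Theorem}

No non-degeneracy hypothesis is needed. In particular, the urn of the multidimensional ERW has a limit with full support in every dimension, as conjectured in \cite{GLR}.

To describe the tails, write $u^x=\prod_ju_j^{x_j}$ and consider the polynomial system
\begin{equation}\label{ODE}
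\dot u_j=\alpha_j\big(\E[u^{\eta_j}]-u_j\big),\qquad 1\le j\le q.
\end{equation}
We shall see that there is a unique power series $U(z)$, convergent near $0\in\R^d$, such that $U_j(z)=1+\sca z{Qe_j}+O(|z|^2)$ and $s\mapsto U(e^{sB^*}z)$ solves \eqref{ODE}. Here $B^*$ is the transpose of $B$. For every $z\in\R^d$ this solution is defined near $s=-\infty$. Let $s_*(z)\in(-\infty,\infty]$ be its explosion time, and set
\begin{equation}\label{rate}
\Lambda(z)=e^{-s_*(z)},\qquad I(w)=\sup_{z\in\R^d}\big(\sca zw-\Lambda(z)\big).
\end{equation}

\begin{Theorem}\label{Tails}
The function $I$ is finite, convex and positive outside the origin, and $I(t^{\mathrm{Id}-B}w)=tI(w)$ for all $t>0$. For every composition $x$ there is a constant $C$ such that
\[
e^{-C\log^2|w|}\,e^{-I(w)}\,\le\, f_x(w)\,\le\,|w|^C\,e^{-I(w)},\qquad |w|\ge2 .
\]
\end{Theorem}

The rate $I$ grows like a power of $|w|$ and does not depend on the initial composition. For the ERW, $U_1$ is the generating function studied in \cite{GLRS}, one has $\Lambda(z)=(\rho_a|z|)^{1/a}$, and $I$ is the exponent in \eqref{ERW}.

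We next turn to search trees. Fix integers $m\ge2$ and $b\ge1$. The $q=(m-1)b$ colours are now labelled $k=b,\dots,mb-1$, and $\alpha_k=k$. A drawn ball of colour $k<mb-1$ becomes a ball of colour $k+1$, and a drawn ball of colour $mb-1$ becomes $m$ balls of colour $b$. The eigenvalues of $A$ are the roots of
\[
\prod_{k=b}^{mb-1}\Big(1+\frac\lambda k\Big)=m .
\]
Let $\lambda=\sigma+\ii\tau$ have the largest real part among the roots other than $1$, and assume $\sigma>1/2$. Then $\sigma<1$ and $\lambda$ is not real, and we take $\tau>0$. Taking arguments in the product shows that $q\ge5$. The case $b=1$ is the $m$-ary search tree, for which $\sigma>1/2$ means $m\ge27$. The case $m=2$ is the fringe of a B-tree, for which it means $b\ge60$, see \cite{CGPT}. With $Qx=\sum_kx_k\Gamma(k+\lambda)/\Gamma(k)\in\CC=\R^2$, the limit $W$ of the urn started from a single ball satisfies
\begin{equation}\label{FK}
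W\elaw\sum_{\ell=1}^mD_\ell^\lambda\,W^{(\ell)},\qquad \E[W]=1,
\end{equation}
where $D$ is Dirichlet$(b,\dots,b)$, the $W^{(\ell)}$ are copies of $W$, and all are independent. For $b=1$ this variable and this equation go back to Chauvin and Pouyanne \cite{CP} and Fill and Kapur \cite{FiK}. It is known that $W$ has full support, exponential moments and a smooth density \cite{CGPT,CLP,Lec}. To our knowledge its tails had not been determined, even on the logarithmic scale.

\begin{Theorem}\label{Sharp}
Let $f$ be the density of $W$. The function $I$ is of class $C^2$ on $\CC\setminus\{0\}$, with a positive definite Hessian, and
\[
f(w)\,\sim\,P(\Theta(w))\,\frac{\sqrt{\det\nabla^2I(w)}}{2\pi}\;e^{-I(w)}\qquad\text{as }|w|\to\infty .
\]
Here $P$ is a positive, continuous, non-constant function with a period $\omega>0$. The phase $\Theta:\CC\setminus\{0\}\to\R/\omega\Z$ is continuous, and $\Theta(e^{(1-\lambda)s}w)-\Theta(w)\to s$ as $|w|\to\infty$, for every real $s$.
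\end{Theorem}

The function $P$ is determined by a periodic solution $u^\circ$ of \eqref{ODE}, through the relation $u^\circ_b(s)=\E[P(s+\log\gamma_b)]$. Here and throughout, $\gamma_r$ is a Gamma variable with parameter $r$. The scaling property of $I$ gives the following consequence.

\begin{Cor}\label{Order}
Set $J(\phi)=I(e^{\ii\phi})>0$. For $|w|\ge1$, the ratio of $f(w)$ to
\[
|w|^{\frac{2\sigma-1}{1-\sigma}}\exp\Big(-|w|^{\frac1{1-\sigma}}\,J\big(\arg w+\tfrac{\tau}{1-\sigma}\log|w|\big)\Big)
\]
lies between two positive constants. It converges along none of the spirals $w=t^{1-\lambda}w_0$, $t\to\infty$.
\end{Cor}

The proofs have three main parts.

The first is a comparison principle for the Laplace transforms attached to the urn, which takes the place of an explicit solution. It gives the decay of the Fourier transform and the growth of the moment generating function. The link between urns and systems such as \eqref{ODE} is well known \cite{CPS,FDP}.

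The second part passes from the moment generating function to the density. We do not know that $\Lambda$ is differentiable in general, so that the usual change of measure is not sufficient. We adapt instead Alexander's convex hull method for subadditive functions \cite{Ale}.

The third part describes the explosion for search trees. Here \eqref{ODE} is a monotone cyclic feedback system, and the theory of Mallet-Paret and Smith \cite{MPS} allows us to show that the rescaled solutions fill a disc bounded by a periodic orbit. This picture is familiar for delay equations \cite{KWW}. Log-periodic singular solutions of the related equation $y^{(n)}=y^\kappa$ were found, for certain exponents, by Kozlov \cite{Koz} and Astashova \cite{Ast}. We then show that the Floquet multipliers of the orbit force the exponentially tilted laws to be asymptotically Gaussian. The last step is a Fourier inversion, as in \cite{FY,GLRS}.

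Below, $c$ and $C$ are positive constants which may change from line to line. They may depend on the urn, on the compositions involved, and on the bounded set in which $z$ varies.

\section{Proof of Theorem \ref{Entire}}

\subsection{Preliminaries}
Fix $1/2<\beta_0<\beta_1<1$ such that the real parts of the eigenvalues of $B$ lie in $(\beta_0,\beta_1)$. Then
\begin{equation}\label{norm}
\|t^B\|\le C\max(t^{\beta_0},t^{\beta_1}),\qquad t>0 .
\end{equation}
Write $\nu=\nu(x)$. Since $\E[X_{n+1}-X_n\,|\,X_n]=AX_n/(n+\nu)$, the sequence
\[
M_n=\Gamma(n+\nu)\,\Gamma(n+\nu+B)^{-1}QX_n=\big(\mathrm{Id}+O(1/n)\big)\,n^{-B}QX_n
\]
is a martingale, and $n^B(M_n-M_{n-1})$ is bounded by a constant. By \eqref{norm} it converges to $W_x$ a.s.\ and in $L^2$, and $\E[W_x]=\Gamma(\nu)\Gamma(\nu+B)^{-1}Qx$. Set
\[
\psi_x(z)=\E\big[e^{\sca z{W_x}}\big],\qquad K_x(t,z)=\log\psi_x(t^{B^*}z).
\]
For $t\ge1$ and $n=\lceil t\rceil$ one has $|t^BM_n|\le Ct$. For $k>n$, the $k$-th increment of $t^BM$ is at most $C(t/k)^{\beta_0}$, and the squares of these bounds sum to $O(t)$. The inequalities of Azuma--Hoeffding and Jensen give $|K_x(t,z)|\le Ct(|z|+|z|^2)$. Moreover $K_x$ is convex in $z$, and $t\,\partial_tK_x=\sca{B^*z}{\nabla_zK_x}$. Hence, for bounded $z$ and $t\ge1$,
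\begin{equation}\label{Lip}
|K_x(t,z)|+|\nabla_zK_x(t,z)|\le Ct,\qquad|\partial_tK_x(t,z)|\le C .
\end{equation}

We recall two standard identities \cite{CMP,KN,Mai}. The Markov property gives $\psi_x=\E_x[\psi_{X_n}]$. Next, if $x=x^1+\dots+x^k$ is a sum of compositions, then
\begin{equation}\label{Dir}
W_x\elaw\sum_{\ell=1}^kD_\ell^B\,W_{x^\ell},
\end{equation}
where $D$ is Dirichlet$(\nu(x^1),\dots,\nu(x^k))$ and $D$ and the $k$ limits on the right are independent. Indeed, by the balance condition the activities of the $k$ families form a classical P\'olya urn, which is independent of their internal evolutions.

Finally, the number of balls tends to infinity, and each ball can produce any colour through draws among its own descendants. Therefore:
\begin{equation}\label{reach}
\text{for all }x,x'\text{ there are $n$ and a composition $x''$ with }\PP_x[X_n=x'+x'']>0 .
\end{equation}
In this situation the law of $W_x$ is at least $c$ times the law of $W_{x'+x''}$.

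\subsection{The comparison principle}
For $s\in\R$ and $z\in\CC^d$, set
\[
y_x(s,z)=\frac1{\Gamma(\nu(x))}\int_0^\infty t^{\nu(x)-1}e^{-st}\,|\psi_x(t^{B^*}z)|\,dt\ \in(0,\infty].
\]
We abbreviate the index $e_j$ to $j$ and write $y=(y_j)_{j\le q}$. Note that $y_j(s,0)=s^{-\alpha_j}$ for $s>0$. Inequalities between vectors are coordinatewise.

\begin{Lemma}\label{Comp}
Let $z\in\CC^d$ and $z'\in\R^d$. If $y(s,z)\le y(s',z')$, then $y(s-r,z)\le y(s'-r,z')$ for all $r\ge0$.
\end{Lemma}

\begin{proof}
By \eqref{Dir}, the function $t^{\nu(x)-1}\psi_x(t^{B^*}z)/\Gamma(\nu(x))$ is the convolution of the corresponding functions for the balls of $x$. Hence $y_x\le y^x$. Together with $\psi_j=\E_j[\psi_{X_n}]$ and $\nu(X_n)=\alpha_j+n$, this gives
\begin{equation}\label{moments}
\int_0^\infty t^{n+\alpha_j-1}e^{-st}\,|\psi_j(t^{B^*}z)|\,dt\le\Gamma(\alpha_j+n)\,\E_j\big[y(s,z)^{X_n}\big].
\end{equation}
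Expanding $e^{rt}$, we obtain
\[
y_j(s-r,z)\le\sum_{n\ge0}\frac{\Gamma(\alpha_j+n)}{\Gamma(\alpha_j)}\,\frac{r^n}{n!}\,\E_j\big[y(s,z)^{X_n}\big].
\]
All these inequalities are equalities when $z$ is real, and the last sum is a non-decreasing function of $y(s,z)$.
\end{proof}

\subsection{End of the proof}
We first show that $W_x$ has an invertible covariance matrix. Suppose that $\sca z{W_x}$ is a.s.\ constant, fix a colour $j$, and set $\phi(t)=\sca z{t^B\E[W_j]}$. Apply \eqref{reach} with $x'=2e_j$, decompose $e_j+e_j+x''$ by \eqref{Dir}, and take the conditional expectation given $D$. This shows that $\phi(t_1)+\phi(t_2)$ depends only on $t_1+t_2$ when $t_1+t_2<1$. The analytic function $\phi$ is therefore affine, and it vanishes by \eqref{norm}. So $z$ is orthogonal to all the vectors $B^n\E[W_j]$. Since $\Gamma(\alpha_j+B)$ is a polynomial in $B$, it is orthogonal to $Qe_j$. This holds for every $j$, and $Q$ is onto, so that $z=0$.

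Consequently, for $\zeta\in\R^d\setminus\{0\}$ one has $|\psi_j(\ii t^{B^*}\zeta)|<1$ for small $t$, whence $y_j(1,\ii\zeta)<1$. By compactness there is $c>0$ such that $y(1,\ii\zeta)\le y(1+2c,0)$ for $1\le|\zeta|\le2$. Lemma \ref{Comp} yields $y(-c,\ii\zeta)\le y(c,0)$, so that $y_x(-c,\ii\zeta)$ is bounded on this annulus. Integrating in $\zeta$ and setting $\xi=t^{B^*}\zeta$, we get
\[
\int_{\R^d}|\psi_x(\ii\xi)|\int_1^\infty t^{\nu-\operatorname{tr}B}e^{ct}\,\one_{\{1\le|t^{-B^*}\xi|\le2\}}\,\frac{dt}t\,d\xi<\infty .
\]
Let $|\xi|\ge2$. As $\log|t^{-B^*}\xi|$ is a Lipschitz function of $\log t$ which tends to $-\infty$, the indicator equals one on a set of $dt/t$-measure at least $c$. On this set $t\ge c|\xi|^{1/\beta_1}$. Therefore
\[
\int_{\R^d}|\psi_x(\ii\xi)|\,e^{c|\xi|^{1/\beta_1}}d\xi<\infty .
\]
Since $\beta_1<1$, Fourier inversion gives an entire density $f_x$, which is bounded on every tube $\{|\operatorname{Im}w|\le R\}$.

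A non-zero real-analytic function vanishes only on a null set, so all these densities are a.e.\ positive. By \eqref{reach} and \eqref{Dir}, $f_x$ is a.e.\ bounded below by a positive multiple of a mixture of convolutions of two continuous, a.e.\ positive densities. This mixture is positive everywhere, and lower semicontinuous by Fatou's lemma. The bound therefore holds at every point. \qed

\section{Laplace estimates}

In this section we identify $\Lambda$ as the growth rate of the moment generating function.

\begin{Theorem}\label{Lap}
The function $\Lambda$ in \eqref{rate} is well defined, finite, convex and positive outside the origin, and $\Lambda(t^{B^*}z)=t\Lambda(z)$. The following estimates hold uniformly for bounded $z\in\R^d$.
\begin{enumerate}
\item[(a)] For all $t>0$, one has $K_x(t,z)\le t\Lambda(z)+C\log(2+t)$.
\item[(b)] For all large $T$, there is $t\in[cT,T]$ such that $K_x(t,z)\ge t\Lambda(z)-C\log T$.
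\end{enumerate}
\end{Theorem}

\begin{proof}
Let $x,x^1,x^2$ be compositions, $t_1,t_2\ge2$ and $T=t_1+t_2$. Use \eqref{reach} to reach $x^1+x^2+x''$, and restrict \eqref{Dir} to the event that $t_\ell-1\le TD_\ell\le t_\ell-1/2$ for $\ell=1,2$. This event has probability at least $T^{-C}$, and on it $1\le TD_3\le2$. By \eqref{Lip},
\begin{equation}\label{super}
K_x(t_1+t_2,z)\ge K_{x^1}(t_1,z)+K_{x^2}(t_2,z)-C\log T .
\end{equation}
The choice $t_2=2$ gives
\begin{equation}\label{indep}
|K_x(t,z)-K_{x'}(t,z)|\le C\log t,\qquad t\ge2 .
\end{equation}

For the moment, define $\Lambda(z)=\limsup_{t\to\infty}K_x(t,z)/t$. This function is independent of $x$, finite and convex, and it has the stated scaling property. By \eqref{super},
\[
\frac{K_x(t,z)}t\le\frac{K_x(2t,z)}{2t}+\frac{C\log t}t,\qquad t\ge 2,
\]
and iteration proves (a). Since $W_x$ has full support, $\log\psi_x(z)\ge|z|-C$, so that $K_x(t,z)\ge c|z|t^{\beta_0}-C$ for $t\ge1$. In view of (a), $\Lambda(z)>0$ for $z\ne0$.

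We now identify $\Lambda$ with the function in \eqref{rate}. By \eqref{Lip}, $y_j(s,z)$ is finite for $s>\Lambda(z)$ and infinite for $s<\Lambda(z)$. As the Laplace transform of a positive measure, it is real-analytic in $(s,z)$ on $\{s>\Lambda(z)\}$. On this set, \eqref{moments} with $n=1$ reads
\begin{equation}\label{yODE}
-\partial_sy_j=\alpha_j\,\E[y^{\eta_j}].
\end{equation}
We also have
\begin{equation}\label{minmax}
\min_j\,(s-\Lambda(z))^{\alpha_j}y_j(s,z)\,\le\,1\,\le\,\max_j\,(s-\Lambda(z))^{\alpha_j}y_j(s,z).
\end{equation}
Indeed, if the second inequality failed, then $y(s,z)\le y(s',0)$ for some $s'>s-\Lambda(z)$, and Lemma \ref{Comp} would make $y(\cdot,z)$ finite at a point below $\Lambda(z)$. If the first failed, then $y(s',0)\le y(s,z)$ for some $0<s'<s-\Lambda(z)$, and $y(s-s',z)$ would be infinite.

Set $U(z)=y(1,z)$, so that $U_j$ is the moment generating function of $\gamma_{\alpha_j}^BW_j$, a vector with mean $Qe_j$. One has $U_j(e^{sB^*}z)=e^{-\alpha_js}y_j(e^{-s},z)$. By \eqref{yODE} this solves \eqref{ODE}, and by \eqref{minmax} it explodes exactly when $e^{-s}=\Lambda(z)$. For uniqueness, note that the homogeneous part of degree $n\ge2$ of such a series is obtained from the lower ones by inverting the operator $\sca{B^*z}{\nabla}-A^*$. This is possible because, in degree $n$, the eigenvalues of $\sca{B^*z}{\nabla}$ have real part greater than $n/2\ge1$, while those of $A$ have real part at most $1$.

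It remains to prove (b). For $s>\Lambda(z)$, let $\mu_{j,s}$ be the probability measure proportional to $t^{\alpha_j-1}e^{-st+K_j(t,z)}dt$. By \eqref{yODE}, its mean and its variance are
\[
r_j=\alpha_j\E[y^{\eta_j-e_j}]\qquad\text{and}\qquad-\partial_sr_j=\alpha_j\E\Big[y^{\eta_j-e_j}\sum_k(\eta_j-e_j)_k\,r_k\Big]\le C\,r_j\max_kr_k .
\]
For $s\le\Lambda(z)+1$ one has $y_j\ge c$. The continuous function $\max_kr_k$ is bounded at $s=\Lambda(z)+1$, uniformly in $z$, by (a). It is unbounded as $s\downarrow\Lambda(z)$, by \eqref{minmax} and $r_k=-\partial_s\log y_k$. For every large $T_1$ we can thus find $s\in(\Lambda(z),\Lambda(z)+1)$ and $j$ such that $\mu_{j,s}$ has mean $T_1$ and variance at most $CT_1^2$. The inequalities of Paley--Zygmund and Markov give $\mu_{j,s}([T_1/2,C_1T_1])\ge c$ for some constant $C_1$. Hence $K_j(t,z)\ge st-C\log T_1$ for some $t$ in this interval. Taking $T_1=T/C_1$ and using \eqref{indep} completes the proof.
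\end{proof}

\section{Proof of Theorem \ref{Tails}}

By \eqref{norm} and the scaling property, $\Lambda(z)/|z|$ tends to $0$ at the origin and to $\infty$ at infinity. So $I$ is finite, convex, and positive outside the origin. Its scaling property follows from the substitution $z\to t^{B^*}z$ in \eqref{rate}. The set $\cL=\{I=1\}$ is compact, and for $v\in\cL$ the maximisers in \eqref{rate} stay in a compact subset of $\R^d\setminus\{0\}$.

We fix $x$ and drop it from the notation. Every $w\ne0$ can be written as
\begin{equation}\label{polar}
w=T^{\mathrm{Id}-B}v,\qquad T=I(w),\quad v\in\cL,
\end{equation}
and $\log T$ is of order $\log|w|$ at infinity. By Theorem \ref{Entire} we may assume that $T$ is large.

\subsection{The upper bound}
Let $z$ be a maximiser for $v$, and let $V$ be the cube with centre $w$ and side $2/T$. One has $\sca{T^{B^*}z}w=T+T\Lambda(z)$ and $|T^{B^*}z|\le CT$. Markov's inequality and Theorem \ref{Lap}(a) give $\int_Vf\le T^Ce^{-T}$.

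Let $F$ be the Taylor polynomial of $f$ at $w$ of degree $n=\lceil T\rceil$. Since $f$ is bounded on tubes, Cauchy's estimates give $|f-F|\le CT^{-n}\le Ce^{-T}$ on $V$. An expansion in Legendre polynomials shows that $\sup_V|F|\le(n+1)^{2d}|V|^{-1}\int_V|F|$. Hence $f(w)\le T^Ce^{-T}$.

\subsection{The lower bound}
Let $\varphi_t$ be the density of $t^BW$, so that $\varphi_t(\xi)=t^{-\operatorname{tr}B}f(t^{-B}\xi)$. Set
\[
H(t,\xi)=-\log\PP\big[|t^BW-\xi|\le1\big],\qquad\cI(t,\xi)=I(t^{-B}\xi)=\sup_z\big(\sca z\xi-t\Lambda(z)\big).
\]
The function $H$ is continuous and non-negative. The function $\cI(t,\xi)=tI(\xi/t)$ is sublinear, and Lipschitz on every cone $\{|\xi|\le Rt\}$. We need two estimates, for points in such a cone with first coordinate at least $2$:
\begin{gather}
H(t,\xi)\ge\cI(t,\xi)-C\log t,\label{Cher}\\
-\log\varphi_T(\xi_1+\xi_2)\le H(t_1,\xi_1)+H(t_2,\xi_2)+C\log T\qquad\text{if }T=t_1+t_2+1.\label{glue}
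\end{gather}
The first is Markov's inequality again. For the second, reach $x+x+x''$ and write $T^BW_{x+x+x''}$ as $\sum_{\ell=1}^3(TD_\ell)^BW^{(\ell)}$. Impose $|TD_\ell-t_\ell|\le1/4$ and $|t_\ell^BW^{(\ell)}-\xi_\ell|\le1$ for $\ell=1,2$. The sum of the first two terms is then within a bounded distance of $\xi_1+\xi_2$. Since $1/2\le TD_3\le3/2$, the conditional density of the third term is bounded below on bounded sets, by Theorem \ref{Entire}. This proves \eqref{glue}.

The next lemma removes a fixed proportion of the cost with only a logarithmic loss.

\begin{Lemma}\label{Peel}
There are $c_0,R'>0$ such that for all large $T$ and all $v\in\cL$, the set
\[
S_T=\big\{(t,\xi):\ c_0T\le t\le T/(d+2),\ |\xi|\le R't\big\}
\]
contains a point $(t_0,\xi_0)$ with $H(t_0,\xi_0)\ge cT$ and
\begin{equation}\label{peel}
H(t_0,\xi_0)+\cI(T-t_0,Tv-\xi_0)\le T+C\log T .
\end{equation}
\end{Lemma}

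\begin{proof}
Choose $R$ such that $\sca zv-\Lambda(z)\le-1$ for $|z|=R$ and $v\in\cL$. For $|z|\le R$, let $t$ be given by Theorem \ref{Lap}(b) applied to $T/(d+2)$. This fixes $c_0$. By \eqref{Lip} on the ball of radius $R+1$, there is $R'$ such that at least half of $\E[e^{\sca z{t^BW}}]$ comes from the event $|t^BW|\le R't$. Covering this ball by $O(t^d)$ unit balls, we find $(t,\xi)\in S_T$ with $\sca z\xi-H(t,\xi)\ge t\Lambda(z)-C\log T$. In other words,
\[
\Lambda_T(z):=\max_{(t,\xi)\in S_T}\frac{\sca z\xi-H(t,\xi)}t\,\ge\,\Lambda(z)-\frac{C\log T}T,\qquad|z|\le R .
\]
The concave function $\sca zv-\Lambda_T(z)$ is non-negative at $0$ and negative for $|z|=R$. Its supremum over $\R^d$ is thus attained in the ball, and is at most $1+CT^{-1}\log T$. By convex duality, the convex hull of the compact set $\{(\xi/t,H(t,\xi)/t):(t,\xi)\in S_T\}$ contains a point $(v,h)$ with $h\le1+CT^{-1}\log T$. Carath\'eodory's theorem gives $(t_\ell,\xi_\ell)\in S_T$ and $\theta_\ell\ge0$ such that
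\[
(T,Tv)=\sum_{\ell=0}^{d+1}\theta_\ell\,(t_\ell,\xi_\ell),\qquad\sum_{\ell=0}^{d+1}\theta_\ell\,H(t_\ell,\xi_\ell)\le T+C\log T .
\]
Here $d+2\le\sum\theta_\ell\le1/c_0$, so we may assume $\theta_0\ge1$. Subtracting $(t_0,\xi_0)$ from the first identity and using the sublinearity of $\cI$ and \eqref{Cher}, we obtain \eqref{peel}.

Finally, let $z$ be a maximiser for $v$. Then $\cI(T-t_0,Tv-\xi_0)\ge T-\sca z{\xi_0}+t_0\Lambda(z)$, and \eqref{peel} implies $\sca z{\xi_0}\ge t_0\Lambda(z)-C\log T$. Hence $|\xi_0|\ge ct_0$, and $H(t_0,\xi_0)\ge cT$ by \eqref{Cher}.
\end{proof}

Let $\Delta(T)$ be the maximum of the positive part of $-\log f-I$ on $\{I\le T\}$. It is finite by Theorem \ref{Entire}. Take $w$ as in \eqref{polar} and $(t_0,\xi_0)$ as in the lemma, and set $t_1=T-t_0-1$ and $\xi_1=Tv-\xi_0$. For $|\xi-\xi_1|\le1$ one has
\[
I(t_1^{-B}\xi)=\cI(t_1,\xi)\le T-H(t_0,\xi_0)+C\log T\le(1-c)T .
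\]
Integrating $\varphi_{t_1}$ over this ball gives
\[
H(t_0,\xi_0)+H(t_1,\xi_1)\le T+\Delta((1-c)T)+C\log T.
\]
Since $f(w)=T^{\operatorname{tr}B}\varphi_T(Tv)$, the estimate \eqref{glue} shows that $-\log f(w)$ satisfies the same bound. Thus $\Delta(T)\le\Delta((1-c)T)+C\log T$ for all large $T$, and $\Delta(T)=O(\log^2T)$. \qed

\section{A limit cycle}

From now on we consider the search tree urn. We have $\sca zw=\operatorname{Re}(\bar zw)$, $t^Bw=t^\lambda w$ and $t^{B^*}z=t^\bl z$. All the $W_k$ have the law of $W$, and we write $\psi$ and $K$ without an index. Set
\[
G(z)=e^{-\Lambda(z)}\psi(z),\qquad g_z(t)=G(t^\bl z)=e^{K(t,z)-t\Lambda(z)} .
\]
By \eqref{FK}, the function $g=g_z$ solves
\begin{equation}\label{geq}
g(t)=\E\Big[\prod_{\ell=1}^mg(tD_\ell)\Big].
\end{equation}
Define the continuous map $\Phi:\CC\to(0,\infty)^q$ by $\Phi_k(z)=y_k(1+\Lambda(z),z)=\E[g_z(\gamma_k)]$. Then $u_k(s)=\Phi_k(e^{s\bl}z)=e^{-ks}y_k(e^{-s}+\Lambda(z),z)$ is a solution of \eqref{ODE} defined on all of $\R$. The system now reads
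\begin{equation}\label{cyc}
\dot u_k=k(u_{k+1}-u_k),\qquad b\le k<mb,\qquad\text{with }u_{mb}:=u_b^m .
\end{equation}
Its linearisation along a solution $u$ is
\begin{equation}\label{lin}
\dot v_k=k(v_{k+1}-v_k),\qquad b\le k<mb,\qquad\text{with }v_{mb}:=mu_b^{m-1}v_b .
\end{equation}
A direct computation shows that $v^*_k(s)=ke^su_{k+1}(s)$ solves \eqref{lin}.

\begin{Prop}\label{Cycle}
The set $\Phi(\CC)$ is relatively compact in $(0,\infty)^q$. There are a non-constant solution $u^\circ$ of \eqref{cyc} with period $\omega>0$, and a continuous map $\theta:\CC\setminus\{0\}\to\R/\omega\Z$, such that for every real $s$,
\[
\Phi(z)-u^\circ(\theta(z))\to0\quad\text{and}\quad\theta(e^{s\bl}z)-\theta(z)\to s\qquad\text{as }|z|\to\infty .
\]
One Floquet multiplier of $u^\circ$ equals $e^\omega$ and belongs to $v^*$. The other $q-1$ have modulus at most $1$.
\end{Prop}

The proof uses two results of Mallet-Paret and Smith \cite[\S\S1--2]{MPS}. Read the indices cyclically. Call $v\in\R^q$ \emph{regular} if $v_k=0$ implies $v_{k-1}v_{k+1}<0$. For such a vector let $N(v)$ be the number of sign changes around the cycle, zeros being deleted. This even integer is locally constant on the open set of regular vectors. Consider a system $\dot v_k=c_k(s)v_{k+1}+d_k(s)v_k$ with continuous coefficients and $c_k>0$.
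\begin{enumerate}
\item[(S1)] A non-zero solution is regular except at isolated times, and $N$ decreases strictly across each of these times.
\item[(S2)] If the coefficients are periodic, then $\R^q=E_0\oplus E_1\oplus E_2$, where the three spaces are invariant under the monodromy and have dimensions $1$, $2$ and $q-3$. The multipliers on $E_j$ have strictly larger moduli than those on $E_{j+1}$. The non-zero vectors of $E_0$ and of $E_1$ are regular, with $N=0$ and $N=2$ respectively. The regular vectors of $E_2$ have $N\ge4$.
\end{enumerate}
These apply to \eqref{lin} and to the difference of two positive solutions of \eqref{cyc}. Let $\cC$ be the closure of the set of regular vectors with $N\le2$. By (S1), this cone is forward invariant and every non-zero solution is eventually regular. Hence $E_2\cap\cC=\{0\}$.

\begin{proof}[Proof of Proposition \ref{Cycle}]
\emph{First step: compactness.} Let $u(s)=\Phi(e^{s\bl}z)$. By \eqref{minmax}, $\min_ku_k\le1\le\max_ku_k$ at all times. Variation of constants in \eqref{cyc} gives $u_k(s+1)\ge c\max(u_k(s),u_{k+1}(s))$. Going round the cycle from the largest coordinate, which is at least $1$, we get
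\[
\min_ku_k(s+q)\ge c\max_ku_k(s).
\]
Hence $c\le u_k\le1/c$. The closure $\cM$ of $\Phi(\CC)$ is a compact subset of $(0,\infty)^q$, invariant in both directions of time.

\smallskip
\emph{Second step: $\cM$ is planar.} We claim that
\begin{equation}\label{two}
u-u'\text{ is regular and }N(u-u')=2\qquad\text{for all distinct }u,u'\in\cM .
\end{equation}
Since $\Lambda$ is convex and $o(|z|)$ at the origin, its Lipschitz constant on a small ball tends to zero with the radius. Therefore
\begin{equation}\label{tangent}
\Phi(z)-\Phi(z')=Q^*(z-z')+o(|z-z'|)\qquad\text{as }z,z'\to0 .
\end{equation}
The Jacobian of \eqref{cyc} at $\Phi(0)=\one=(1,\dots,1)$ is $A^*$. The injective map $Q^*$ has as its range the real eigenspace of $A^*$ for $\lambda$ and $\bl$. By the choice of $\lambda$, this is the space $E_1$ of (S2) for the constant coefficient system. So $\Phi(z)-\Phi(z')$ is regular with $N=2$ for small distinct $z,z'$. Applying the flow, we see that $\Phi$ is injective and that all differences of points of $\cM$ lie in $\cC$.

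Next, let $u,u'$ be solutions in $\cM$ and suppose that $u_k(0)<u'_k(0)$ for all $k$. The functions
\[
\tilde u_k(s)=(1-\eps e^s)^{-k}\,u_k\big(s-\log(1-\eps e^s)\big)
\]
also solve \eqref{cyc}, and they explode when $e^s=1/\eps$. For small $\eps>0$ one has $\tilde u(0)\le u'(0)$. The system is cooperative, so it preserves the order, and this contradicts the boundedness of $u'$. Thus the difference of two distinct solutions in $\cM$ has $N=2$ whenever it is regular. By (S1) it is regular at all times, which proves \eqref{two}.

In particular $u\mapsto(u_b,u_{b+1})$ is injective on $\cM$, and identifies $\cM$ with a compact subset of the plane. By invariance of domain, $\Phi$ becomes a homeomorphism of $\CC$ onto an open subset of the plane. It follows that no orbit in $\cM\setminus\{\one\}$ accumulates at $\one$ as $s\to+\infty$.

\smallskip
\emph{Third step: the return map.} Along an orbit in $\cM\setminus\{\one\}$ the zeros of $u_b-1$ are simple, since there $\dot u_b=b(u_{b+1}-1)\ne0$ by \eqref{two}. There are arbitrarily large zeros. Otherwise the limit set of the orbit would contain a solution $\tilde u\ne\one$ for which $\tilde u_b-1$ is everywhere non-negative, or everywhere non-positive. The formula $\tilde u_k(s)=\int_0^\infty ke^{-kr}\tilde u_{k+1}(s-r)\,dr$ would give the same sign to all the $\tilde u_k-1$, contradicting \eqref{two}. Hence the section
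\[
\Sigma=\{u\in\cM:\ u_b=1,\ u_{b+1}>1\}
\]
has a continuous return time $L$ and a continuous injective return map $\cR$. We identify $\Sigma\cup\{\one\}$ with a compact subset of $[0,\infty)$ through $r=u_{b+1}-1$.

The set $\Sigma_0=\Sigma\cap\Phi(\CC)$ contains an interval $(0,\eps)$. By \eqref{tangent} with $z'=0$, an orbit close enough to $\one$ meets $\Sigma$ in every time interval of length $4\pi/\tau$. So $L$ is bounded, $\cR(0+)=0$, the map $\cR$ is a bijection of $\Sigma_0$, and $\cR^{-n}(r)\to0$ for every $r\in\Sigma_0$. Consequently $\Sigma_0=\bigcup_{n\ge0}\cR^n((0,\eps))$ is an interval $(0,r_*)$. On it $\cR$ is increasing, and $\cR^{-n}(r)\to 0$ forces $r<\cR(r)<r_*$. By compactness $r_*\in\Sigma$, and by continuity $\cR(r_*)=r_*$. Let $u^\circ$ be the solution started from $r_*$, and let $\omega=L(r_*)$.

For $z\ne0$, let $r(z)$ be the last visit to $\Sigma$ of the orbit arriving at $\Phi(z)$, and let $\vartheta(z)\ge0$ be the time elapsed since that visit. Then $\theta(z)=\omega\vartheta(z)/L(r(z))$ is continuous modulo $\omega$. Since $L$ is bounded and $\Phi^{-1}([0,r])$ is compact for $r<r_*$, one has $r(z)\to r_*$ as $|z|\to\infty$. Both limits in the statement follow.

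\smallskip
\emph{Fourth step: the multipliers.} Apply (S2) to \eqref{lin} along $u^\circ$. Each eigenvector of the monodromy lies in one of the three spaces. The positive vector $v^*(0)$ has multiplier $e^\omega$ and spans $E_0$. The vector $\dot u^\circ(0)$ has multiplier $1$ and lies in $\cC$ by \eqref{two}, so it lies in $E_1$. The multipliers on $E_2$ thus have modulus less than $1$.

Suppose that the second multiplier on $E_1$ has modulus greater than $1$. Then the cycle is hyperbolic. Take a non-constant solution $u$ in $\Phi(\CC)$, which converges to the cycle and does not meet it. By the stable manifold theorem, after a time shift the points $u(n\omega)$ converge to $u^\circ(0)$ along a manifold tangent to $E_2$. This is impossible, because $u(n\omega)-u^\circ(0)\in\cC\setminus\{0\}$ and $E_2\cap\cC=\{0\}$.
\end{proof}

The map $\Phi$ only records averages of $G$. We now return to $G$ itself.

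\begin{Prop}\label{Gprop}
One has $c\le G\le C$ on $\CC$, and $|tg_z'(t)|\le C$ for all $z$ and $t$. There is a positive, continuous, non-constant $\omega$-periodic function $P$ such that $u^\circ_b(s)=\E[P(s+\log\gamma_b)]$ and
\[
\psi(z)\sim P(\theta(z))\,e^{\Lambda(z)}\qquad\text{as }|z|\to\infty .
\]
\end{Prop}

\begin{proof}
For $b\le k\le mb$ and $\operatorname{Re}s>0$, set
\begin{equation}\label{Yk}
Y_k(s)=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}e^{-st}g_z(t)\,dt .
\end{equation}
Then $Y_k'=-kY_{k+1}$ for $k<mb$, and $Y_{mb}=Y_b^m$. Proposition \ref{Cycle} gives $cs^{-k}\le Y_k(s)\le Cs^{-k}$ for all real $s>0$ and all $z\in\CC$.

We first show that $|Y_k(1+\ii)|/Y_k(1)$ is bounded away from $1$. Suppose that it tends to $1$ along a sequence $z_n$, and let $\mu$ be a vague limit point on $[0,\infty)$ of the measures $t^{b-1}g_{z_n}(t)\,dt$. The above bounds allow us to pass to the limit in \eqref{Yk}, so the measure $t^{k-b}\mu(dt)$ is carried by a coset of $2\pi\Z$. Then $\mu((0,\eps))=0$ for some $\eps>0$, and the Laplace transform of $\mu$ is $\mu(\{0\})+O(e^{-\eps s})$ as $s\to\infty$. But this transform is of exact order $s^{-b}$, a contradiction.

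Hence there is $\delta>0$ such that $|Y_k(1+\ii)|\le Y_k(1+\delta)$ for all $k$ and $z$. Replacing $z$ by $\rho^{-\bl}z$ gives $|Y_k(\rho+\ii\rho)|\le Y_k(\rho+\delta\rho)$ for all $\rho>0$. Each $(-1)^nY_k^{(n)}$ is a polynomial in $Y_b,\dots,Y_{mb-1}$ with non-negative coefficients. Comparing the Taylor series at these two points, we get
\[
|Y_{mb}(1\pm\ii\rho)|\le Y_{mb}(1+\delta\rho)\le C\rho^{-mb},\qquad\rho\ge1 .
\]
Since $mb>2$, Fourier inversion bounds $g_z(1)$ and $g_z'(1)$ uniformly in $z$. By scaling, $g_z\le C$ and $|tg_z'(t)|\le C$.

The family $(g_z)$ is therefore relatively compact for locally uniform convergence on $(0,\infty)$. Any limit $g$ is bounded, solves \eqref{geq}, and satisfies $\E[g(t\gamma_b)]\ge c$ for all $t$. So the open set $\{g>0\}$ accumulates at $0$ and is stable under sums of $m$ elements. It contains an interval $(t_1,t_2)$ with $t_1$ arbitrarily small, and a point $\eps<(t_2-t_1)/(m-1)$. It then contains the translates of $(t_1,t_2)$ by the multiples of $(m-1)\eps$, which cover $(t_1,\infty)$. Hence every limit is positive everywhere, and $\inf G>0$.

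Finally, let $|z_n|\to\infty$ and $\theta(z_n)\to\theta_0$. Any limit point $g$ of $g_{z_n}$ satisfies $\E[g(e^s\gamma_b)]=u_b^\circ(\theta_0+s)$ for all $s$. By uniqueness of the Laplace transform, this determines $g$. Taking $\theta_0=0$, set $P(s)=g(e^s)$. The same uniqueness shows that $P$ is $\omega$-periodic, and that the limit for a general $\theta_0$ is $P(\theta_0+\log t)$. Evaluating at $t=1$ gives $G(z)-P(\theta(z))\to0$. The function $P$ is not constant, because $u^\circ_b$ is not.
\end{proof}

\section{Proof of Theorem \ref{Sharp}}

\subsection*{Strategy of the proof}
Let $\E_{t,z}$ denote the expectation under the measure with density $\exp(\sca z{t^\lambda W}-K(t,z))$ with respect to $\PP$. We prove a local central limit theorem for $t^\lambda W$ under this measure. There is no such theorem at $z=0$, where the fluctuations have order $t^\sigma$ because $e^{\lambda}$ is a multiplier of the equilibrium $\one$ over one unit of time. For $z\ne0$ the relevant multipliers are those of the cycle. We use them to control the tilted mean, deduce the regularity of $\Lambda$, and then bound the tilted characteristic function. Except in the third step, the estimates are uniform for $z$ in compact subsets of $\CC\setminus\{0\}$.

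\subsection*{First step: the tilted mean}
Fix $\eps=1/10$. We prove that $\Lambda$ is $C^1$ outside the origin and that
\begin{equation}\label{mean}
\nabla_zK(t,z)=t\nabla\Lambda(z)+O(t^\eps),\qquad t\ge1 .
\end{equation}
Write $g=g_z$ and $u(s)=\Phi(e^{s\bl}z)$. Both $h(t)=g(t)\nabla_zK(t,z)$ and $h(t)=tg(t)$ are $O(1+t)$ and solve
\begin{equation}\label{heq}
h(t)=m\,\E\Big[h(tD_1)\prod_{\ell=2}^mg(tD_\ell)\Big].
\end{equation}
For the first, differentiate $\psi(t^\bl z)=\E[\prod_\ell\psi((tD_\ell)^\bl z)]$ in $z$. For the second, use $\sum_\ell D_\ell=1$. Since the $\gamma_{mb}D_\ell$ are independent copies of $\gamma_b$, equation \eqref{heq} implies that $v_k(s)=\E[h(e^s\gamma_k)]$ solves \eqref{lin}. The second choice of $h$ gives $v^*$. Let $v$ be the solution given by the first, each coordinate of which has values in $\R^2$.

The linearised flow acts on the quotients of $\R^q$ by the lines spanned by $(ku_{k+1})_k$. Along the cycle, its multipliers on these quotients have modulus at most $1$. So for some large $S$, the induced map over time $S$ has norm less than $e^{\eps S}$ at every point of the cycle, and hence on a neighbourhood of it. Our orbits remain in this neighbourhood after a uniformly bounded time. Therefore
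\[
v(s)=\mathsf a(s)\,v^*(s)+O(e^{\eps s}),\qquad s\ge0,
\]
for some $\mathsf a(s)\in\R^2$. Applying the flow for a time $r\le1$ and using $|v^*(s)|\ge ce^s$, we get $\mathsf a(s+r)-\mathsf a(s)=O(e^{(\eps-1)s})$. So $\mathsf a(s)$ has a limit $\mathsf a$, which is bounded in $z$, and $v(s)=\mathsf a\,v^*(s)+O(e^{\eps s})$. Thus $h(t)=g(t)(\nabla_zK(t,z)-\mathsf at)$ solves \eqref{heq} and satisfies
\begin{equation}\label{avg}
|h(t)|\le C(1+t),\qquad|\E[h(t\gamma_b)]|\le C(1+t^\eps),\qquad t>0 .
\end{equation}

We now remove the average. The density of $D_1$ is proportional to $x^{b-1}(1-x)^{q-1}$, so \eqref{heq} can be written as
\[
h(t)=\frac Ct\int_0^th(r)\Big(\frac rt\Big)^{b-1}\Big(1-\frac rt\Big)^{q-1}\hat g(t-r)\,dr,\qquad\hat g(t)=\E\Big[\prod_{\ell=2}^mg\Big(\frac{tD_\ell}{1-D_1}\Big)\Big].
\]
By Proposition \ref{Gprop}, $\hat g$ and $t\hat g'$ are bounded. Since $q\ge5$, differentiation gives
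\begin{equation}\label{equi}
|th'(t)|\le C\sup_{0<r\le t}|h(r)| .
\end{equation}

Suppose that $h(t)/t^\eps$ is not bounded on $[1,\infty)$ uniformly in $z$. For every large $n$ there is then a function $h_n$ in our family, and a first time $T_n\ge1$, such that $|h_n(T_n)|=nT_n^\eps$. Let $T_n'$ maximise $|h_n(t)|/t^2$ on $[T_n,\infty)$, and set $\tilde h_n(t)=h_n(tT_n')/|h_n(T_n')|$. By construction,
\[
|h_n(T_n')|\ge n(T_n')^\eps,\qquad|\tilde h_n(1)|=1,\qquad|\tilde h_n(t)|\le\max(1,t^2).
\]
By \eqref{equi}, a subsequence converges locally uniformly on $(0,\infty)$ to a continuous function $\tilde h$ with $|\tilde h(1)|=1$. By \eqref{avg}, $\E[\tilde h(t\gamma_b)]=0$ for all $t>0$. This contradicts the uniqueness of the Laplace transform.

Since $g\ge c$, we have shown that $\nabla_zK(t,z)=\mathsf at+O(t^\eps)$ locally uniformly in $z$. As $K(t,\cdot)/t\to\Lambda$, this proves that $\Lambda$ is $C^1$, that $\mathsf a=\nabla\Lambda(z)$, and \eqref{mean}.

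\subsection*{Second step: regularity and the central limit theorem}
Set $Z_t=t^\lambda W-t\nabla\Lambda(z)$. Then
\begin{equation}\label{mgf}
\E_{t,z}\big[e^{\sca\zeta{Z_t}}\big]=\frac{g_{z+\zeta}(t)}{g_z(t)}\,\exp\Big(t\big(\Lambda(z+\zeta)-\Lambda(z)-\sca\zeta{\nabla\Lambda(z)}\big)\Big).
\end{equation}
Write $\Lambda=K(1,\cdot)+\sum_{n\ge0}\delta_{2^n}$, where $\delta_t=K(2t,\cdot)/(2t)-K(t,\cdot)/t$. By \eqref{mean}, $\nabla\delta_t=O(t^{-9/10})$.

Suppose that $\nabla\Lambda$ is locally H\"older with exponent $\kappa\in[0,1]$, where $\kappa=0$ means locally bounded. Then \eqref{mgf} is bounded for $|\zeta|\le t^{-1/(1+\kappa)}$ and large $t$, so the third cumulants of $Z_t$ are $O(t^{3/(1+\kappa)})$. This means that $\nabla^3\delta_t=O(t^{3/(1+\kappa)-1})$. Landau's interpolation inequality, applied to $\nabla\delta_t$, gives
\begin{equation}\label{Landau}
\nabla^2\delta_t=O\big(t^{\frac3{2+2\kappa}-\frac{19}{20}}\big).
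\end{equation}
With $\kappa=0$ we obtain, locally,
\[
|\nabla\delta_t(z)-\nabla\delta_t(z')|\le C\min\big(t^{-9/10},\,t^{11/20}|z-z'|\big)\le Ct^{-3/100}|z-z'|^{3/5}.
\]
Summing over $t=2^n$ shows that we may take $\kappa=3/5$. Then \eqref{Landau} becomes $\nabla^2\delta_t=O(t^{-1/80})$, and a second summation shows that $\Lambda$ is $C^2$ outside the origin.

By \eqref{mean}, $\nabla_z\log g_z(t)=O(t^{1/10})$. Replacing $\zeta$ by $\zeta/\sqrt t$ in \eqref{mgf}, we conclude that for every $\zeta\in\R^2$,
\begin{equation}\label{CLT}
\E_{t,z}\big[e^{\sca\zeta{Z_t/\sqrt t}}\big]\longrightarrow\exp\Big(\frac12\sca\zeta{\nabla^2\Lambda(z)\zeta}\Big)\qquad\text{as }t\to\infty,
\end{equation}
locally uniformly in $z\ne0$.

\subsection*{Third step: domination}
Let $\chi_{t,z}(\zeta)=|\E_{t,z}[e^{\ii\sca\zeta{t^\lambda W}}]|$. We prove that
\begin{equation}\label{dom}
\chi_{t,z}(\zeta)\le C\exp\big(-ct\min(|\zeta|^2,|\zeta|)\big)
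\end{equation}
for all $t>0$ and $\zeta\in\R^2$, uniformly for $z$ in a ball centred at the origin.

Assume first that $0<|\zeta|\le1$. Set $\tilde g(t)=g_z(t)\chi_{t,z}(\zeta)$, and define $\tilde Y_k$ from $\tilde g$ as in \eqref{Yk}. Then $\tilde Y_k(s)=y_k(\Lambda(z)+s,z+\ii\zeta)$ for real $s$, where $z+\ii\zeta$ is read as a point of the complexification $\CC^2$ of $\R^2$. For $1\le t\le2$, the tilted density of $t^\lambda W$ is bounded below on the unit disc by Theorem \ref{Entire}, so that $\chi_{t,z}(\zeta)\le1-c|\zeta|^2$. Hence
\[
\tilde Y_k(1)\le Y_k(1)-c|\zeta|^2\le Y_k(1+2\delta),\qquad\delta=c'|\zeta|^2,
\]
for a small constant $c'>0$. Lemma \ref{Comp} gives $\tilde Y_b(-\delta)\le Y_b(\delta)\le C\delta^{-b}$.

By \eqref{FK}, $\tilde g(t)\le\E[\prod_\ell\tilde g(tD_\ell)]$. One of the $D_\ell$ is at least $1/m$, and $\tilde g$ is bounded. Therefore
\[
\tilde g(t)\le Ct^{-b}\int_{t/m}^tr^{b-1}\tilde g(r)\,dr\le C(\delta t)^{-b}e^{-\delta t/m}.
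\]
Since $g_z\ge c$, this proves \eqref{dom} when $\delta t\ge1$. The bound is trivial when $\delta t\le1$.

For $|\zeta|>1$, set $T=|\zeta|^{1/\sigma}\ge|\zeta|$. The identity $\chi_{t,z}(\zeta)=\chi_{tT,\,T^{-\bl}z}(T^{-\bl}\zeta)$ reduces the claim to the previous case.

\subsection*{Fourth step: inversion}
By \eqref{CLT} and \eqref{dom}, the limiting Gaussian law has an integrable characteristic function. So $\nabla^2\Lambda(z)$ is positive definite for $z\ne0$. The function $\Lambda$ is also superlinear, and differentiable at $0$ with zero gradient. Hence $\nabla\Lambda$ is a homeomorphism of $\CC$ and a $C^1$-diffeomorphism of $\CC\setminus\{0\}$, with inverse $\nabla I$. This gives the stated regularity of $I$.

By Fourier inversion and dominated convergence, the tilted density of $Z_t/\sqrt t$ at $0$ converges to $(2\pi)^{-1}(\det\nabla^2\Lambda(z))^{-1/2}$, locally uniformly in $z\ne0$. Write $w=T^{1-\lambda}v$ as in \eqref{polar}, and take $z=\nabla I(v)$. Undoing the change of measure, we obtain
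\[
f(w)=T^{2\sigma}\varphi_T(Tv)\sim T^{2\sigma}\,\frac{e^{K(T,z)-T\sca zv}}{2\pi T\sqrt{\det\nabla^2\Lambda(z)}}=G(T^\bl z)\,\frac{T^{2\sigma-1}\sqrt{\det\nabla^2I(v)}}{2\pi}\,e^{-T},
\]
uniformly in $v\in\cL$. Differentiating the scaling relation of $I$ gives
\[
\nabla I(w)=T^\bl z\qquad\text{and}\qquad\det\nabla^2I(w)=T^{4\sigma-2}\det\nabla^2I(v).
\]
Theorem \ref{Sharp} now follows from Propositions \ref{Cycle} and \ref{Gprop}, with $\Theta=\theta\circ\nabla I$.

The same scaling relations give the bounds in Corollary \ref{Order}. Along a spiral, the ratio considered there is equivalent to a constant multiple of $P(\Theta(w))$. The set of limit points of $\Theta(w)$ is invariant under all translations, so it is the whole of $\R/\omega\Z$. Since $P$ is not constant, the ratio does not converge. \qed

\begin{Rem}{\em
(a) The exponents in \eqref{ERW} show that the error in Theorem \ref{Tails} cannot be of smaller order than $\log|w|$. We do not know whether $\log^2|w|$ can be replaced by $\log|w|$ for every urn.

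(b) The functions $I$ and $P$ are characterised by the system \eqref{ODE}, and we have no closed form for them. We have not shown that $J$ is non-constant, nor that the cycle $u^\circ$ is hyperbolic. Neither property is used above.}
\end{Rem}

\end{document}
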